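# A short proof of the solvability of the $\bar\partial$-equation on families of open Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forstnerič proved that the $\bar\partial$-equation can be solved on families of open Riemann surfaces, with a gain of one derivative on the surface and no loss of regularity in the parameter. We give a one-page proof of his theorem on compact domains. For one complex structure we pull back the planar Cauchy transform, and a single operator identity then handles all nearby structures. A second short argument gives his global theorem without Runge approximation on families, and removes its restriction $l\le k+1$ on the smoothness in the parameter.

## 1. Results

Throughout, $X$ is a smooth, connected, noncompact, orientable surface without boundary, $k\ge0$ is an integer, $0<\alpha<1$, and $l\in\{0,1,\dots,\infty\}$. The parameter space $B$ is a paracompact Hausdorff space if $l=0$, and a paracompact finite-dimensional $C^l$ manifold if $l>0$. In both cases every open cover of $B$ has a subordinate locally finite $C^l$ partition of unity.

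A *compact domain* is the closure $K$ of a relatively compact connected open subset of $X$ with $C^{k+1,\alpha}$ boundary. We use two Banach spaces that do not depend on any complex structure:
$$
E(K)=C^{k+1,\alpha}(K,\mathbb C),\qquad
A(K)=\{\text{complex 1-forms of class } C^{k,\alpha}\text{ on }K\}.
$$
A complex structure is an endomorphism $J$ of the tangent bundle with $J^2=-I$. It determines
$$
\pi_J\omega=\tfrac12(\omega+i\,\omega\circ J),\qquad \bar\partial_J=\pi_J\,d .
$$
Here $\pi_J^2=\pi_J$, and $\omega$ is a $(0,1)$-form for $J$ exactly when $\pi_J\omega=\omega$.

As in [5], a family of functions, forms or complex structures on $K$, indexed by $b\in B$, is *of class* $C^{l,(k,\alpha)}$ if it is a $C^l$ map from $B$ to the corresponding $C^{k,\alpha}$ space. A family on $X$ is of this class if it is so on every compact domain. For a family $J_b$ we write $\pi_b$ and $\bar\partial_b$.

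**Theorem A.** *Let $J_b$ be a family of complex structures of class $C^{l,(k,\alpha)}$ on a compact domain $K$. There are bounded linear operators $R_b:A(K)\to E(K)$, of class $C^l$ in $b$ for the operator norm, such that*
$$
\bar\partial_bR_b=\pi_b\qquad(b\in B).
$$
*In particular, let $\beta_b$ be a family of class $C^{l,(k,\alpha)}$ on $K$, with $\beta_b$ a $(0,1)$-form for $J_b$. Then $f_b=R_b\beta_b$ is of class $C^{l,(k+1,\alpha)}$ and satisfies $\bar\partial_bf_b=\beta_b$ on $K$.*

**Theorem B.** *Let $J_b$ and $\beta_b$ be families of complex structures and corresponding $(0,1)$-forms of class $C^{l,(k,\alpha)}$ on $X$. There is a family of functions $f_b$ of class $C^{l,(k+1,\alpha)}$ on $X$ with $\bar\partial_bf_b=\beta_b$ for all $b\in B$.*

### Previous results

Theorem A contains the main theorem of Forstnerič [5, Theorem 1.1] at full strength. His proof, the only earlier one I know, has the following steps.

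1. Choose a holomorphic immersion $X\to\mathbb C$ by the Gunning–Narasimhan theorem, and encode complex structures by Beltrami coefficients $\mu$.
2. Take a Cauchy kernel on the open Riemann surface, and use Hölder estimates for its Cauchy and Beurling transforms [6, Theorem 3.2].
3. Solve the homogeneous Beltrami equation to obtain a family of immersions $h_\mu$ [6, Theorem 4.1].
4. Use the coframes $dh_\mu,\,d\bar h_\mu$ to rewrite the problem as a nonhomogeneous Beltrami equation.
5. Solve that equation by a Neumann series, and patch with a partition of unity on $B$.

He obtains Theorem B for $l\le k+1$ [5, Corollary 1.2] from his Runge theorem on families [6, Theorem 1.1]. He notes that his results are optimal except perhaps for this restriction. The May 2026 version of that Runge theorem still assumes $l\le k+1$.

Related global results are known for $C^\infty$ Cartan manifolds (Jurchescu; see [5, Remark 1.4]), for families of domains in $\mathbb C^n$ (Gong and Kim [9]), and for continuous tame families of smooth Stein structures (Forstnerič and Sigurðardóttir [7, Theorem 8.1]). Ji and Yao [11] show that global solvability can fail for nontame families in complex dimension two.

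### What is new

Our proof of Theorem A, in Section 3, uses none of steps 1–4. A holomorphic function with a single simple zero reduces the problem for one structure to the planar Cauchy transform. Working on the fixed space of *all* 1-forms then removes the need for Beltrami coefficients, and for coordinates or frames depending on $b$. From [5] we keep only the two standard devices in step 5: inverting an operator near the identity, and patching on $B$.

Section 4 deduces Theorem B directly. It replaces the Runge theorem on families by the explicit formula (4), and it needs no relation between $l$ and $k$. No result of [5] or [6] is used in either proof.

## 2. The classical facts used

Theorem A uses four textbook facts, none of which involves a parameter.

**(C1) Extension.** Given a compact domain $K$ and a smooth vector bundle on $X$, there is a bounded linear operator extending $C^{k,\alpha}$ sections over $K$ to $C^{k,\alpha}$ sections over $X$ supported in a fixed compact set. This is the reflection construction in the proof of [8, Lemma 6.37]; for $k=0$ one uses even reflection.

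**(C2) Isothermal coordinates** (Korn, Lichtenstein; see [1, Theorem 5.3.4]). A complex structure $J$ of local class $C^{k,\alpha}$ on a surface has local $J$-holomorphic charts that are $C^{k+1,\alpha}$ diffeomorphisms. It therefore defines a Riemann surface whose holomorphic functions are locally $C^{k+1,\alpha}$.

**(C3) The planar Cauchy transform** [12, Theorem 1.32]. Let $\Delta,\Delta'\subset\mathbb C$ be discs. For $u\in C^{k,\alpha}(\mathbb C)$ supported in $\Delta$, the function
$$
Tu(w)=\frac1\pi\int_{\mathbb C}\frac{u(\zeta)}{w-\zeta}\,d\mathrm{Area}(\zeta)
$$
satisfies $\partial(Tu)/\partial\bar w=u$ and $\|Tu\|_{C^{k+1,\alpha}(\overline{\Delta'})}\le C\|u\|_{C^{k,\alpha}}$, with $C$ independent of $u$.

**(C4) The Weierstrass theorem** (Florack; see [4, Theorem 26.5]). For each point $p$ of a connected noncompact Riemann surface, there is a holomorphic function on the surface whose only zero is a simple zero at $p$.

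Facts (C1) and (C2) are also used in [5], and (C3) is the planar case of step 2 above. We freely use the elementary properties of Hölder spaces. Multiplication is bounded, and pullback by a fixed $C^{k+1,\alpha}$ map is bounded on $C^{k+1,\alpha}$ functions and on $C^{k,\alpha}$ forms.

## 3. Proof of Theorem A

The result for one structure is classical in substance. Here is a direct proof.

**Lemma 1.** *For every complex structure $J$ of class $C^{k,\alpha}$ on a compact domain $K$, there is a bounded linear operator $R:A(K)\to E(K)$ with $\bar\partial_JR=\pi_J$.*

*Proof.* The endomorphism $J$ has trace $0$ and determinant $1$. By (C1), extend it to a trace-free endomorphism $\hat J$ of $TX$. Let $Y$ be the component of $\{\det\hat J>0\}$ containing $K$. By the Cayley–Hamilton theorem, $\hat J/\sqrt{\det\hat J}$ is a complex structure on $Y$ extending $J$; we call it $J$ again. By (C2), $Y$ is a Riemann surface. It is noncompact because $X$ is connected and noncompact.

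Given $p\in K$, use (C4) to choose a holomorphic function $z$ on $Y$ whose only zero is a simple zero at $p$. Then $z$ is a chart on an open neighbourhood $W$ of $p$, and $z$ has no zero on the compact set $K\setminus W$. Choose an open disc $\Delta\Subset z(W)$ about $0$ that misses $z(K\setminus W)$, and put $V=W\cap z^{-1}(\Delta)$. Then
$$
z:V\to\Delta\ \text{ is biholomorphic},\qquad z(K\setminus V)\cap\Delta=\varnothing. \tag{1}
$$
Cover $K$ by finitely many such sets $V_j$, with functions $z_j$ and discs $\Delta_j$. Choose $\varphi_j\in C_c^\infty(V_j)$ with $\sum_j\varphi_j=1$ on $K$.

Let $\omega\in A(K)$, extended to $X$ by (C1). In the chart $z_j$ on $V_j$, write
$$
\varphi_j\,\pi_J\omega=(u_j\circ z_j)\,d\bar z_j. \tag{2}
$$
This defines a function $u_j\in C^{k,\alpha}(\mathbb C)$ supported in $\Delta_j$, and $\omega\mapsto u_j$ is bounded and linear. By (1), equation (2) also holds on $K\setminus V_j$, where both sides vanish. Define
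$$
R\omega=\sum_j(Tu_j)\circ z_j\big|_K .
$$
By (C2) and (C3), $R:A(K)\to E(K)$ is bounded. Since each $z_j$ is holomorphic, the chain rule and (2) give
$$
\bar\partial_JR\omega=\sum_j(u_j\circ z_j)\,d\bar z_j=\sum_j\varphi_j\,\pi_J\omega=\pi_J\omega
\quad\text{on }K. \qquad\square
$$

*Proof of Theorem A.* Fix $a\in B$, and let $R$ be the operator of Lemma 1 for $J_a$. On $A(K)$ consider
$$
M_b=I-\pi_b+\pi_b\,dR .
$$
The operator $\pi_J$ is a continuous affine function of $J\in C^{k,\alpha}$, so $b\mapsto M_b$ is $C^l$ in the operator norm. By Lemma 1, $M_a=I$. Hence $M_b$ is invertible for $b$ in an open neighbourhood $U_a$ of $a$, and $b\mapsto M_b^{-1}$ is $C^l$ there.

Since $\pi_b^2=\pi_b$, we have $\pi_bM_b=\pi_b\,dR=\bar\partial_bR$. Therefore $R^a_b=RM_b^{-1}$ satisfies
$$
\bar\partial_bR_b^a=\pi_b\qquad(b\in U_a).
$$
Take a locally finite $C^l$ partition of unity $\{\rho_i\}$ on $B$ with $\operatorname{supp}\rho_i\subset U_{a_i}$. Then $R_b=\sum_i\rho_i(b)R_b^{a_i}$ is $C^l$ in $b$ and satisfies $\bar\partial_bR_b=\pi_b$. $\square$

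This completes the proof of the main theorem.

## 4. Proof of Theorem B

A compact set $K\subset X$ is *Runge* if $X\setminus K$ has no relatively compact component. This condition does not depend on a complex structure. We need one more classical fact, again for a single structure.

**(C5) The Runge theorem** (Behnke and Stein [2]; see also [3, Section 2]). Let $K$ be a compact Runge set in a connected noncompact Riemann surface. Every function holomorphic near $K$ is a uniform limit on $K$ of functions holomorphic on the whole surface.

If $K$ is Runge and $p\notin K$, then $K\cup\{p\}$ is Runge. Approximating the function equal to $0$ near $K$ and to $2$ near $p$ gives a global holomorphic function $g$ with
$$
|g|<\tfrac12\ \text{ on }K,\qquad |g(p)|>1. \tag{3}
$$

For a compact domain $K$, let $\mathcal F(K)=C^l(B,E(K))$, with the following topology.

- If $l=0$, use uniform convergence on $B$.
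- If $l>0$, use locally uniform convergence of each derivative of order at most $l$. We treat the components of $B$ separately, so we may assume that $B$ is second countable.

In both cases the topology comes from a complete translation-invariant metric, and restriction to a smaller domain is continuous.

The next lemma says that data supported away from a Runge domain have solutions that are arbitrarily small on it. We prove it by conjugating $R_b$ with high powers of holomorphic functions. This is an elementary form of the familiar use of weights in $\bar\partial$-theory, as in Hörmander [10, Chapter IV]. Each derivative in $b$ costs only a polynomial factor against an exponential gain, which is why $l$ is unrestricted.

**Lemma 2.** *Let $J_b$ be as in Theorem B, and let $K\subset L$ be compact domains with $K$ Runge. Let $\gamma_b$ be a family of $(0,1)$-forms of class $C^{l,(k,\alpha)}$ on $L$, all supported in one compact set $S\subset L\setminus K$. Then there is a sequence $u^{(N)}\in\mathcal F(L)$ such that $\bar\partial_bu_b^{(N)}=\gamma_b$ for all $b$ and $N$, and $u^{(N)}|_K\to0$ in $\mathcal F(K)$.*

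*Proof.* Let $R_b$ be the operators of Theorem A on $L$. We first work near a fixed $a\in B$.

*The weights.* By (3), there are finitely many $J_a$-holomorphic functions $g_j$ on $X$ such that $|g_j|<1/2$ on $K$ and the sets $V_j=\{|g_j|>1\}$ cover $S$. Choose $\varphi_j\in C_c^\infty(V_j)$ with $\sum_j\varphi_j=1$ on $S$. Choose smooth functions $\eta_j\ge0$ on $X$ with $\eta_j=0$ on $\operatorname{supp}\varphi_j$ and $\eta_j=2$ outside $V_j$. Put
$$
g_{j,b}=g_j-R_b\bar\partial_bg_j\in E(L).
$$
This family is $C^l$ in $b$, and it satisfies $\bar\partial_bg_{j,b}=0$ and $g_{j,a}=g_j$. For $b$ in a neighbourhood $U$ of $a$ we therefore have
$$
|g_{j,b}|<\tfrac12\ \text{ on }K,\qquad |g_{j,b}|^2+\eta_j>1\ \text{ on }L.
$$
The family
$$
h_{j,b}=\frac{\overline{g_{j,b}}}{|g_{j,b}|^2+\eta_j}\in E(L)
$$
is $C^l$ on $U$, because inversion is smooth in the Banach algebra $E(L)$. It satisfies $|h_{j,b}|\le1$ on $L$, and $g_{j,b}h_{j,b}=1$ on $L\cap\operatorname{supp}\varphi_j$.

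*The solutions.* For $b\in U$ and $N\ge1$, set
$$
u_b^{(N)}=\sum_j g_{j,b}^{\,N}\;R_b\!\left(h_{j,b}^{\,N}\,\varphi_j\gamma_b\right). \tag{4}
$$
Since $\bar\partial_bg_{j,b}=0$,
$$
\bar\partial_bu_b^{(N)}=\sum_j(g_{j,b}h_{j,b})^N\varphi_j\gamma_b=\sum_j\varphi_j\gamma_b=\gamma_b.
$$

*The estimate.* Shrink $U$ so that $g_{j,b}$, $h_{j,b}$, $R_b$, $\gamma_b$ and each of their $b$-derivatives of order at most $l$ are bounded in norm on $U$. For $l=0$ this is possible by continuity. For $l>0$, take a coordinate ball with compact closure inside both a chart and the previous $U$. Below, $\nu$ is a multi-index with $|\nu|\le l$, so there are no $b$-derivatives if $l=0$.

Let $w$ be either $g_{j,b}|_K$ with $\theta=1/2$, or $h_{j,b}$ with $\theta=1$. Thus $|w|\le\theta$. A derivative of $w^N$ of total order $s$, in the parameter and surface variables, is a sum of terms
$$
N(N-1)\cdots(N-r+1)\;w^{N-r}\cdot(\text{a product of $r$ derivatives of }w),\qquad r\le\min(s,N).
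$$
The number of terms is bounded independently of $N$. Moreover $|w^n|\le\theta^n$, and the Hölder seminorms satisfy $[w^n]_\alpha\le n\theta^{n-1}[w]_\alpha$. Hence, uniformly on $U$,
$$
\|\partial_b^\nu(w^N)\|_{C^{k+1,\alpha}}\le C_\nu N^{|\nu|+k+2}\,\theta^N .
$$
Applying the Leibniz rule to (4) now gives
$$
\sup_{b\in U}\big\|\partial_b^\nu u_b^{(N)}\big\|_{E(K)}\le C'_\nu\,N^{|\nu|+2k+4}\,2^{-N}\longrightarrow0 . \tag{5}
$$

*Patching.* Cover $B$ by such neighbourhoods $U_i$, with sequences $u_i^{(N)}$ and a subordinate locally finite $C^l$ partition of unity $\{\rho_i\}$. By (5), we may pass to a subsequence for each $i$ so that $\|u^{(N)}_{i,b}\|_{E(K)}\le1/N$ for all $b\in U_i$.

The sums $\sum_i\rho_i(b)u_{i,b}^{(N)}$ solve the equation for all $b\in B$, and their norms in $E(K)$ are at most $1/N$. If $l>0$, their $b$-derivatives tend to $0$ in $E(K)$ locally uniformly on $B$. This follows from (5), since the partition is locally finite and independent of $N$. $\square$

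*Proof of Theorem B.* We use the standard Mittag-Leffler scheme. Exhaust $X$ by smoothly bounded compact Runge domains $K_1,K_2,\dots$ with $K_n\subset\operatorname{int}K_{n+1}$. Such domains are obtained from large smoothly bounded compact domains by adding the relatively compact components of their complements.

We construct $f_n\in\mathcal F(K_n)$, for $n\ge2$, with $\bar\partial_bf_{n,b}=\beta_b$ on $K_n$. Theorem A gives $f_2$. Given $f_n$, choose $\chi\in C_c^\infty(\operatorname{int}K_n)$ equal to $1$ on an open neighbourhood $W$ of $K_{n-1}$, and extend $\chi f_{n,b}$ by zero. The $(0,1)$-forms
$$
\gamma_b=\beta_b-\bar\partial_b(\chi f_{n,b})
$$
are of class $C^{l,(k,\alpha)}$ on $K_{n+1}$ and are supported in $K_{n+1}\setminus W$.

Apply Lemma 2 with $K=K_{n-1}$ and $L=K_{n+1}$. It gives $u\in\mathcal F(K_{n+1})$ with $\bar\partial_bu_b=\gamma_b$, whose restriction to $K_m$ is within distance $2^{-n}$ of $0$ in $\mathcal F(K_m)$ for every $m\le n-1$. Put $f_{n+1}=\chi f_n+u$. Then $\bar\partial_bf_{n+1,b}=\beta_b$ on $K_{n+1}$, and $f_{n+1}-f_n=u$ on $K_{n-1}$.

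For each $m$, the sequence $(f_n|_{K_m})_{n>m}$ is therefore Cauchy in the complete space $\mathcal F(K_m)$. The limits agree under restriction, so they define a family $f_b$ of class $C^{l,(k+1,\alpha)}$ on $X$. Since $\bar\partial_b:E(K_m)\to A(K_m)$ is continuous, $\bar\partial_bf_b=\beta_b$ on $X$ for every $b\in B$. $\square$
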